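# A vanishing theorem on arithmetic varieties of any dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

If $\mathcal L$ is a positive hermitian line bundle on an arithmetic surface $\mathcal X$, the lattice $H^1(\mathcal X,\mathcal L^{-1})$ has no short vector. This is Soulé's arithmetic form of Kodaira vanishing [S1]. In [S2] he bounds the higher successive minima too: short classes lie on a secant variety of the generic fibre, and Voisin's theorem [V] limits the linear spaces that they can span.

These arguments rest on rank two extensions and the arithmetic Bogomolov inequality. In relative dimension $n$, the only cohomology group of $\mathcal L^{-1}$ which need not be torsion is $H^n$, and for $n\ge2$ its elements are not extensions. The higher dimensional result of [NT] concerns $H^1$ of vector bundles, and I know of no earlier bound for $H^n$. We prove one here for every $n$.

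Let $K$ be a number field and $X\subset\mathbb P^N_K$ a smooth, geometrically connected variety of dimension $n\ge1$. Let $\bar A$ be $A=\mathcal O_X(1)$ with the Fubini–Study metric. Let $\mathcal X$ be a normal projective flat model of $X$ over $O_K$, and $\bar L=(\mathcal L,\|\cdot\|)$ a hermitian line bundle on $\mathcal X$ with $L=\mathcal L_K$ ample. We assume that $\bar L$ is *nef*: its metric is continuous and plurisubharmonic, $\mathcal L$ is nef on the fibres, and the infimum $\zeta$ of the heights of algebraic points is nonnegative. Arithmetic degrees are divided by $[K:\mathbb Q]$. Put
$$\hat h=\frac{\bar L^{n+1}}{(n+1)L^n},\qquad H=1+\bar A^{n+1}+\bar L\cdot\bar A^n .$$
Zhang's inequality [Z] gives $\hat h\ge\zeta$.

The lattice $\Lambda=H^n(\mathcal X,\mathcal L^{-1})/\text{torsion}$ lies in $H^0(X,K_X+L)^*$. For $e\in\Lambda$, let $\|e\|$ be the largest of its $L^2$-norms at the complex embeddings. The *span* $\langle Z\rangle$ of a subscheme $Z\subset X_{\bar K}$ is the annihilator of $H^0((K_X+L)\otimes I_Z)$.

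A *flag of level $m$* is a complete flag $W_1\subset\dots\subset W_P=H^0(X_{\bar K},mL)$. Let $\mathfrak b_j$ be the base ideal of $W_j$, put $\mathfrak a=\prod\mathfrak b_j^{1/(mP)}$, and let $Z_\gamma$ be the subscheme defined by the multiplier ideal $\mathcal J(\mathfrak a^\gamma)$.

**Theorem.** *Given $N,d,m_0$, $\varepsilon>0$ and $\gamma\in[0,1]$, there is a constant $C$ with the following property. If $A^n\le d$ and $L\cdot A^{n-1}\le d$, there is a flag of level $m\ge m_0$ such that every $e\in\Lambda$ outside $\langle Z_\gamma\rangle$ satisfies*
$$\log\|e\|\ \ge\ \gamma\,\hat h+(1-\gamma)\,\zeta-\varepsilon H-C.\tag{1}$$

Thus all short classes lie in one secant space. The constant is independent of the number field, the variety, the model and the metric. We keep the bounds by $d$ in what follows.

Recall the stability threshold $\delta(X,L)=\inf_G a(G)/S_L(G)$ of [BJ]. Here $G$ runs over prime divisors over $X$, $a(G)$ is the log discrepancy, and $S_L(G)=(L^n)^{-1}\int_0^\infty \operatorname{vol}(L-tG)\,dt$.

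**Corollary 1.** *Inequality (1) holds for every nonzero $e\in\Lambda$, with $\gamma=\min(1,\delta(X,L))$ and $C=C(N,d,\varepsilon)$. If $K_X+L$ is globally generated, no larger $\gamma\le1$ has this property, even if only the archimedean metric is allowed to vary.*

For nef and big bundles the term $\varepsilon H$ can be absorbed, which gives the analogue of the Kawamata–Viehweg theorem.

**Corollary 2.** *Let $0<\varepsilon<1$, and suppose that $\bar L-\eta\bar A$ is pseudo-effective, with $\eta>0$. Then every nonzero $e\in\Lambda$ satisfies*
$$\log\|e\|\ \ge\ (1-\varepsilon)\min(1,\delta(X,L))\,\hat h-C\ \ge\ (1-\varepsilon)\,\hat h/d-C,$$
*where $C$ depends only on $N,d,\eta,\varepsilon$.*

For a curve with $\deg L=\ell$ one has $\delta=2/\ell$, and Corollary 1 has the main term of [S1]. Moreover $\deg\mathfrak b_j\le m\ell-j+1$, so that $\deg Z_\gamma\le\gamma\ell/2+O(1/m)$. For $k\le\ell/2$, the Theorem therefore bounds the logarithm of the $k$-th minimum by $k(\bar L^2-2\ell\zeta)/\ell^2+\zeta-\varepsilon H-C$. This is the main term of [S2, Th. 4]. For curves Soulé's results remain more precise: his constants are explicit and he has no term $\varepsilon H$. I do not obtain either refinement in higher dimension.

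The proof approximates the metric, at all places at once, by a metric of bounded degree. This is Demailly's method [D1]. At finite places the Ohsawa–Takegoshi theorem is replaced by a consequence of Bhatt's vanishing theorem [B], in the spirit of the lifting arguments of [BM+]; for a non-archimedean extension theorem on the disc see [St]. The problem is then reduced to the semipositivity of Hodge bundles. The last step is modelled on arguments of Viehweg [Vi] and Codogni–Patakfalvi [CP] over function fields.

## 2. Proof of the theorem.

**2.1.** We begin with some conventions and standard facts. In sums $\sum_v$, the place $v$ has weight $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. A vector with a norm at each place has height $h(\sigma)=\sum_v\log\|\sigma\|_v$. We enlarge $K$ freely, which allows the following.

* **Siegel's lemma** ([Z, §5]). A hermitian $O_K$-module $V$ of rank $R$ has a basis of $V\otimes\bar K$ with $\sum h(\sigma_j)\le-\widehat{\deg}\,V+C(R)$.
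* **Rescaling.** A nonzero vector $\sigma$ has a multiple of norm $1$ at all finite places, and of norm within a factor $2$ of $\exp h(\sigma)$ at all infinite places. This follows from the finiteness of the class group and the unit theorem, after extracting roots.

Passing to a normal model which dominates $\mathcal X$ sends $\Lambda$ into the new lattice. So we may assume that any given morphism from $X$ to a projective space extends to $\mathcal X$. By the reduced fibre theorem [BLR] we may also assume that the fibres of $\mathcal X$ are geometrically reduced. The norms below are then compatible with further extensions of $K$.

Metrics are written additively: $|\sigma|_\theta=|\sigma|e^{-\theta}$. The difference of two metrics is a continuous function on the analytic space $X_v$, in which algebraic points are dense. Let $\varphi$ and $\alpha$ be the metrics of $\bar L$ and $\bar A$. Let $g$ be the metric on $K_X$ which is the quotient of the standard metric on $\Omega^n_{\mathbb P^N}$.

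For a function $F$ on $X_v$, put
$$I(F)=\tfrac12\log\int e^{2F}\,d\mathrm{vol}_{FS}\quad(v\mid\infty),\qquad I(F)=\max_\Gamma\,\big(F(\Gamma)+\log m_\Gamma\big)\quad(v\nmid\infty).$$
Here $\Gamma$ runs over the components of the fibre at $v$, viewed as points of $X_v$. On $n$-forms, $|\cdot|_\Gamma$ is the norm for which a generator of $\Omega^n_{\mathcal X/O_K}$ at $\Gamma$ has norm $1$, and $m_\Gamma=|\cdot|_\Gamma/|\cdot|_g$. The functional $I$ is increasing and convex, and $I(F+c)=I(F)+c$.

For $u\in H^0(K_X+M)$ and a metric $\theta$ on $M$, put $\|u\|_\theta=\exp I(\log|u|_{g+\theta})$. At infinity this is the $L^2$-norm. At a finite place, if $\theta$ comes from a line bundle $\mathcal M$ on $\mathcal X$, the unit ball is $H^0(\omega_{\mathcal X}\otimes\mathcal M)$, and the dual lattice is $H^n(\mathcal M^{-1})/\text{torsion}$. It therefore suffices to bound from below
$$h_\varphi(e)=\sum_v\log\|e\|_{\varphi,v}\le\log\|e\|.$$

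**2.2.** Until 2.8 we suppose that $(X,L)$ is the fibre at $s\in S(\bar{\mathbb Q})$ of a fixed smooth polarized family in $\mathbb P^N\times S$, with $S$ quasi-projective. We prove (1) for $h_\varphi(e)$, with $H$ replaced by
$$B=h(s)+\bar L\cdot\bar A^n,$$
where $h\ge1$ is an ample height on $S$. By Noetherian induction we may replace $S$, finitely many times, by a dense affine open subset.

An *error term* is a family $r=(r_v)$ of nonnegative numbers, almost all zero, with $\sum_v r_v\le cB$, where $c$ depends only on the family. We write $r_k,c_k,C_k$ when dependence on an integer $k$ is allowed. These symbols change from line to line.

Call a metric *standard* if it is a rational combination of metrics $\log\max|\sigma_i|$, the $\sigma_i$ being finitely many generating sections over $S$. By the Nullstellensatz, two standard metrics on the same line bundle on a projective $S$-scheme differ at $s$ by at most $c\log^+|s|_v+c_v$ ([BG, §2.2]). This is an error term. Intersection numbers of standard metrics on $X$ are $O(h(s))$. The metrics $\alpha$ and $g$ are standard up to constants at infinity, since $g+(n+1)\alpha$ is defined by the Jacobians of the coordinates.

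Choose $b$ such that $kL$ is very ample for all $k\ge b$ and $bL-K_X-(n+1)A$ is globally generated. Let $\rho$ be the standard metric on $L$ given by a basis of $H^0(bL)$. Choose a finite linear projection $\pi:X\to\mathbb P^n$ with constant coefficients. Let $\bar A'=\pi^*\bar{\mathcal O}(1)$, and let $\mu$ be the probability measure on $X_v$ proportional to $c_1(\bar A')^n$. At a finite place it is carried by the components $\Gamma$ lying over the Gauss point of $\mathbb P^n$.

**Lemma 1.** *(i) Let $M$ be a fixed line bundle on the family, with a standard metric, and let $\|\cdot\|_0$ be the maximum norm in a basis of $H^0(M)$ over $S$. For $0\neq\sigma\in H^0(X,M)$, the numbers $\log\|\sigma\|_0$, $\log\sup|\sigma|$ and $\int\log|\sigma|\,d\mu$ agree up to an error term.*

*(ii) One has $\int F\,d\mu\le I(F)+r$, where $r$ involves only the family of the $X\subset\mathbb P^N$.*

*Proof.* (i) Clearly $\int\log|\sigma|\,d\mu\le\log\sup|\sigma|\le\log\|\sigma\|_0+r$. The norm $\mathrm{Nm}_\pi\sigma$ is a polynomial on $\mathbb P^n$. Its coefficients are forms of degree $\deg\pi$ in $\sigma$, with no common zero because $X$ is integral. Comparing standard metrics on $\mathbb P(H^0(M))$, we get
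$$\log\|\mathrm{Nm}\,\sigma\|=\deg\pi\cdot\log\|\sigma\|_0+O(r).$$
Comparing them on a Galois closure of $\pi$, we see that $\log|\mathrm{Nm}\,\sigma|$ is the sum of $\log|\sigma|$ over the fibres, up to $r$. Finally, the logarithmic Mahler measure of a polynomial is the logarithm of its norm, up to a constant at infinity.

(ii) At infinity $\mu\le e^r\,\mathrm{vol}_{FS}$, and Jensen's inequality applies. At a finite place we need $m_\Gamma\ge e^{-r}$ for $\Gamma$ over the Gauss point. Let $dz$ be the standard affine $n$-form on $\mathbb P^n$. Then $|\pi^*dz|_g(\Gamma)\le e^r$, while $|\pi^*dz|_\Gamma$ is the absolute value of the different of $\pi$ at $\Gamma$. The different divides the discriminant of any integral primitive element. Take a fixed primitive element which is integral over $\mathcal O(S)[z]$; it becomes integral over the Gauss point after multiplication by a scalar of absolute value at least $e^{-r}$. Its discriminant is a fixed polynomial, and we may assume that one coefficient is invertible on $S$. Hence $|\pi^*dz|_\Gamma\ge e^{-r}$. ∎

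Put $w=\varphi-\rho$. Adding constants $a_v$ to $\varphi$ adds $\sum a_v$ to each of $h_\varphi(e)$, $\hat h$ and $\zeta$. So we may normalize
$$\int w\,d\mu=0\quad\text{at every place},$$
while keeping the original value of $B$. The constants subtracted have sum
$$(\bar L-\bar L_\rho)\cdot\bar A'^n/A^n\le cB,$$
since $\bar L$ and $\bar L_\rho$ are nef and $\bar A'\le\bar A+O(1)$. After normalization we thus have $\zeta\ge-cB$.

**2.3.** For $k>b$, let $V_k=H^0(X,kL)$, with the norms
$$\|\sigma\|=\exp I\big(\log|\sigma|_{(k-b)\varphi+b\rho}\big).$$
Define a metric $\psi=\psi_k$ on $L$ by $k\psi=\log\sup\{|\sigma|:\|\sigma\|\le1\}$.

**Lemma 2.** *One has $k\psi\ge(k-b)\varphi+b\rho-r$, with $r$ independent of $k$.*

*Proof.* The statement is unchanged when constants are added to $\varphi$, so we use the original $\bar L$. Let $x\in X(K)$ and $\bar M=(k-b)\bar L+\bar A$. It is enough to find $\tau\in H^0(K_X+nA+M)\otimes K_v$ with $|\tau(x)|=1$ and $\|\tau\|\le C$, where $C=C(N)$ at infinity and $C=1$ at finite places. Indeed, we then multiply $\tau$ by that one of the fixed generators of $bL-K_X-(n+1)A$ which is largest at $x$.

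Choose linear forms $z_1,\dots,z_n$ of norm at most $1$, vanishing at $x$, whose zero scheme $Z$ on $X$ is finite and reduced. We can arrange that $dz_1\wedge\dots\wedge dz_n$ has norm $1$ at $x$ if $v$ is finite, and norm at least $1/2$ if $v$ is infinite.

Let $v$ be infinite. By uniform approximation we may assume $\varphi$ smooth. We apply the Ohsawa–Takegoshi–Manivel theorem [D2] to the section $z$ of $A^{\oplus n}$, scaled so that $|z|\le 1/3$. Its curvature hypothesis holds, since
$$c_1(n\bar A+\bar M)+n\,dd^c\log|z|^2\ge c_1(\bar A).$$
It extends any section $\tau_0$ given on $Z$ to a section $\tau$ with
$$\int\frac{|\tau|^2}{|z|^{2n}(\log|z|)^2}\le C_n\sum_Z\frac{|\tau_0|^2}{|\Lambda^ndz|^2}.$$
It suffices to take $\tau_0$ supported at $x$.

Let $v$ be finite, and work over the valuation ring $O$ of $K_v$. Write $\mathcal A,\mathcal M$ for the bundles on $\mathcal X_O$. Let $\mathcal X^+$ be the limit of the finite normal covers of $\mathcal X_O$. Bhatt's theorem ([B, §1.2], see also [BM+, §3]) says that if $\mathcal N$ is ample on one of these covers, then $H^i(\mathcal N^{-1}/p^l)$ is killed by a further finite cover, for $i<n$. Hence
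$$H^i(\mathcal X^+,\mathcal N^{-1}\otimes K_v/O)=0\qquad(i<n).\tag{2}$$

Some multiple of $\mathcal M$ is the sum of an ample bundle and an effective Cartier divisor $D$ not containing $x$. Since $\mathcal M$ is nef on the special fibre, $\mathcal M_t=\mathcal M(-tD)$ is an ample line bundle on a finite cover, for all small rational $t>0$.

Let $\mathcal K=[\mathcal A^{-n}\to\dots\to\mathcal O]$ be the Koszul complex of the $z_i$, in degrees $-n,\dots,0$. On the generic fibre it resolves $\mathcal O_Z$. A vector $\xi\in M^{-1}|_x$ thus defines a class in $\mathbb H^0(X,\mathcal K\otimes M^{-1})$. Its image in $H^n(X,A^{-n}\otimes M^{-1})$ is the linear form
$$\tau\mapsto\pm\big\langle\xi,\ \tau(x)/dz_1\wedge\dots\wedge dz_n\big\rangle .$$
Scale $\xi$ so that this form has norm $1$. We must show that $|\xi|\le1$.

The form comes from $H^n(\mathcal X_O,\mathcal A^{-n}\otimes\mathcal M^{-1})$, so it vanishes in cohomology with coefficients $K_v/O$. By (2), applied to the bundles $\mathcal M_t\otimes\mathcal A^j$, the map
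$$\mathbb H^0(\mathcal X^+,\mathcal K\otimes\mathcal M_t^{-1}\otimes K_v/O)\to H^n(\mathcal X^+,\mathcal A^{-n}\otimes\mathcal M_t^{-1}\otimes K_v/O)$$
is injective. So $\xi$ has image zero in the left-hand group. The $z_i$ vanish on the closure of $x$, so $\mathcal K$ maps to the structure sheaf of any lift of this closure to $\mathcal X^+$. It follows that $\xi$ is integral for $\mathcal M_t^{-1}$ along the lift. Letting $t\to0$ gives $|\xi|\le1$. ∎

**2.4.** We now show that $\psi$ has controlled size, and that it computes the norms on $H^0(K_X+L)$ up to a small error.

**Lemma 3.** *For $k>b$ there is a metric $\chi\ge\varphi$ on $L$ with the following properties.*

*(i) $\|u\|_\varphi\le e^{\eta_v}\|u\|_\chi$ for all $u\in H^0(K_X+L)$, with $\sum_v\eta_v\le cB/k+C_k$.*

*(ii) $\chi\le\rho+r_k$.*

*(iii) Up to constants at finitely many places, $k\chi$ is the metric $\log\max|x_i|$ of an embedding $X\subset\mathbb P^{2R-1}$ of height at most $c_kB$, where $R=\dim V_k$.*

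*Moreover $\hat h-\zeta\le cB$.*

*Proof.* Put $y=\psi-\rho$ and $f=ky-(k-b)w$. Using an orthonormal basis of $V_k$, we find that $I(f)=\frac12\log R$ at infinity and $I(f)=0$ at finite places.

Since $w$ has mean zero, Lemma 1 gives $\|\sigma\|_0\le e^{r_k}\|\sigma\|$ on $V_k$. Hence $y\le r_k$. Lemma 2 with $k=b+1$ now gives $w\le r$. Therefore $\hat h\le cB$, which proves the last assertion. For all $k$, Lemma 2 gives
$$\psi\ge\varphi-r/k.\tag{3}$$

Next we bound $y$ from below. Let $\Phi(l_0,\dots,l_n)$, with $l_i\in V_k$, be the Chow form of $X$ for $kL$. Let $\|\Phi\|$ and $\|\Phi\|_0$ be its suprema on the unit balls of $\|\cdot\|$ and $\|\cdot\|_0$. By [BGS, §4.3], $\sum_v\log\|\Phi\|$ equals $(k\bar L_\psi)^{n+1}$ up to $C_k$. This is at least $-c_kB$, by (3) and $\zeta\ge-cB$. On the other hand $\sum_v\log\|\Phi\|_0\le c_kB$.

Let $x$ be a point and $\|l_i\|\le1$. Then $|l_i(x)|_{k\rho}\le e^{ky(x)}$. So $l_i$ is within $\|\cdot\|_0$-distance $e^{ky(x)+r_k}$ of a section vanishing at $x$. As $\Phi$ vanishes on sections with a common zero, we get
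$$\log\|\Phi\|\le\log\|\Phi\|_0+k\inf y+r_k .$$
Summing over $v$, and using $y\le r_k$, we conclude that $|y|\le r_k$.

This has two consequences. First, $\|\sigma\|\le e^{I(f)}\sup|\sigma|_{k\psi}\le e^{r_k}\|\sigma\|_0$, so the two norms on $V_k$ agree up to $e^{r_k}$. Second, $I(-(k-b)w)\le I(f)+r_k$. Taking $k=2b+2$, we obtain
$$I(-(b+2)w)\le r.\tag{4}$$

Let now $0\ne u\in H^0(K_X+L)$, $U=\log|u|_{g+\varphi}$ and $U'=\log|u|_{g+\psi}$. Then $U-U'=(f-bw)/k$. With $t=2/(k+2)$ this gives
$$U=(1-t)U'+tU'',\qquad U''=U+\tfrac12(f-bw).$$
By Lemma 1, $\log|u|_{g+\rho}\le\int U\,d\mu+r\le I(U)+r$ at every point. Hence
$$U''\le I(U)+r+\tfrac12f-\tfrac12(b+2)w .$$
By convexity and (4), $I(U'')\le I(U)+r+\frac12I(f)$. Applying convexity to the decomposition of $U$, we obtain
$$I(U)\le I(U')+\tfrac2k\big(r+\tfrac12I(f)\big).\tag{5}$$

It remains to put $\psi$ in the form (iii). Choose a basis $\sigma_j$ of $V_k$ by Siegel's lemma, and rescale it as in 2.1. The comparison with $\|\cdot\|_0$ gives $h(\sigma_j)\ge-c_kB$ and $\sum h(\sigma_j)\le c_kB$. So $T=\max|h(\sigma_j)|$ is at most $c_kB$.

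Consider the new norms on $V_k$ for which the $\sigma_j$ are orthogonal and keep their lengths. They dominate the old ones, up to a factor $\sqrt R$ at infinity, and the two arithmetic degrees differ by at most $C_k$. Hence the two norms differ by factors $e^{c_v}$ with $\sum c_v\le C_k$.

Put $a_j=\lceil\exp(T-h(\sigma_j))\rceil$, and embed $X$ by the $2R$ sections $a_j\sigma_j$ and $(a_j+1)\sigma_j$. The metric $\log\max|x_i|$ of this embedding is $k\psi$, plus $T$ at infinity, up to errors of sum at most $C_k$. The height of the embedding is thus at most $c_kB$. By (3), we can add constants to $\frac1k\log\max|x_i|$ to get a metric $\chi\ge\varphi$ with $\sum_v\sup|\chi-\psi|\le cB/k+C_k$. Now (ii) is clear, and (i) follows from (5). ∎

**2.5.** We need a basis of small sections in bounded degree. Consider one of the following filtrations $\mathcal F$ on $\bigoplus_m H^0(mL)$, together with a number $\Theta$.

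* (a) $\mathcal F^t$ consists of the sections vanishing to order at least $t$ along a prime divisor $G$ over $X$, and $\Theta=S_L(G)$.
* (b) $\bar L$ is nef, $\mathcal F^t$ is spanned by the integral sections of sup norm at most $e^{-t}$, and $\Theta=\hat h$.

**Lemma 4.** *Let $s_1,\dots,s_P$ be a basis of $H^0(mL)$ with $s_j\in\mathcal F^{m\lambda_j}$. For large $m$,*
$$\frac1P\sum\max(\lambda_j,0)\le(1+c/m)\,\Theta .$$
*The constant $c$ and the bound on $m$ depend only on $L\cdot A^{n-1}$ and the Hilbert polynomial of $L$.*

*Proof.* Take Okounkov bodies for a flag of general hyperplane sections. The body $\Delta$ of $L$ lies in a cube of side $L\cdot A^{n-1}$. For $t$ less than the asymptotic maximum $t_{\max}$, let $\Delta_t\subset\Delta$ be the body of $\bigoplus_m\mathcal F^{mt}H^0(mL)$. Then
$$\int_0^{t_{\max}}\operatorname{vol}\Delta_t\,dt=\Theta\operatorname{vol}\Delta,\qquad t_{\max}\le(n+1)\Theta .$$
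In case (a) see [BJ, §2]. In case (b), the equality is [BC, Th. 2.8] combined with $\widehat{\operatorname{vol}}(\bar L)=\bar L^{n+1}$ ([Z], [M]). The inequality follows from Zhang's bound on the essential minimum.

Counting lattice points in a convex subset of a cube gives
$$\dim\mathcal F^{mt}H^0(mL)\le\#(\mathbb Z^n\cap m\Delta_t)\le m^n\operatorname{vol}\Delta_t+cm^{n-1}.$$
Integrate over $t$, and use $P=m^n\operatorname{vol}\Delta+O(m^{n-1})$. ∎

**Lemma 5.** *Let $Y\subset\mathbb P^{R'}$ be smooth and connected, with given Hilbert polynomial. Let $\hat h_Y,\zeta_Y$ be its invariants for the metric $\log\max|x_i|$. For large $l$ there is a basis $s_1,\dots,s_P$ of $H^0(Y_{\bar K},\mathcal O(l))$ such that the numbers $\lambda_j=-h(s_j)/l$, computed with sup norms, satisfy*
$$\frac1P\sum\lambda_j\ge\hat h_Y-\vartheta,\qquad\frac1P\sum\max(\zeta_Y-\lambda_j,0)\le2\vartheta,\qquad\vartheta=\frac{c(1+\hat h_Y)}l+C_l .$$
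*The constants and the bound on $l$ depend only on $R'$ and the Hilbert polynomial.*

*Proof.* Give $H^0(\mathcal O_Y(l))$ the quotient norms from the polynomials of degree $l$. Its arithmetic degree is a Weil height on the Hilbert scheme, attached to the determinant bundle. By Knudsen–Mumford [KM], this bundle is $\sum_{i=0}^{n+1}\binom liM_i$ for fixed line bundles $M_i$, and $M_{n+1}$ is the Chow bundle.

The Hilbert–Chow morphism is injective on the locus of smooth varieties. There, the heights attached to all the $M_i$ are thus $O(1+\hat h_Y)$. It follows that the arithmetic degree is at least $lP(\hat h_Y-\vartheta)$. Sup norms are bounded by quotient norms, so Siegel's lemma gives a basis satisfying the first inequality.

Rescale this basis, and apply Lemma 4(b) to the nef bundle obtained by subtracting $\zeta_Y$ from the metric at infinity. We get
$$\frac1P\sum\max(\lambda_j-\zeta_Y,0)\le\hat h_Y-\zeta_Y+\vartheta .$$
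Subtracting the first inequality gives the second. ∎

**2.6.** A nonzero $\sigma\in H^0(X,qL)$ defines a singular metric $\frac1q\log|\sigma|$ on $L$. We write $\|\cdot\|_\sigma$ for the corresponding norms. They are finite on
$$E_\sigma=H^0\big((K_X+L)\otimes\mathcal J(\tfrac1q\operatorname{div}\sigma)\big).$$
Let $h(s,\sigma)$ be $h(s)$ plus the projective height of $\sigma$.

**Lemma 6.** *Given $q$ and $\varepsilon>0$, there is $C$ such that every nonzero linear form $e$ on $E_\sigma$ satisfies*
$$\sum_v\log\|e\|_{\sigma,v}\ge-\varepsilon\,h(s,\sigma)-C .$$

*Proof.* By the product formula we may normalize a coordinate of $\sigma$ to be $1$. By Noetherian induction it suffices to treat the points $t=(s,\sigma)$ of a dense open subset of an irreducible parameter variety. We may also pass to an alteration of this variety, since it changes heights by a bounded factor where it is quasi-finite.

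Let $Y_t$ be a component of the cyclic cover $z^q=\sigma$ of $X$. By weak semistable reduction [AK] and Kawamata's covering trick, we may assume that smooth models of the $Y_t$ are the general fibres of a projective morphism $p:\bar Y\to\bar T$ with the following properties. The base is smooth and projective, $p$ is toroidal and flat with reduced fibres and no horizontal boundary, and the monodromies are unipotent.

Then $\mathcal E=p_*\omega_{\bar Y/\bar T}$ is locally free and nef. It is the last step of the canonical extension of the Hodge filtration ([K], [Ko]). Equip it with adelic norms $\|\cdot\|_{\mathcal E}$ which are continuous on $\bar T$. Since $\mathcal E$ becomes ample after any ample $\mathbb Q$-twist, every nonzero $e'\in\mathcal E_t^*$ satisfies
$$\sum_v\log\|e'\|_{\mathcal E,v}\ge-\varepsilon h(t)-C.\tag{6}$$

The map $\operatorname{tr}:\mathcal E_t\to E_\sigma$, $\omega\mapsto\operatorname{Tr}(z\omega)$, is well defined and onto. Indeed, an $n$-form is holomorphic on a smooth model exactly when it is square integrable, and $u/z$ is such a form for $u\in E_\sigma$. We claim that
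$$\|\operatorname{tr}\omega\|_\sigma\le e^{b_v}\|\omega\|_{\mathcal E},\qquad\sum_vb_v\le\varepsilon h(t)+C .$$
Granting this, (6) applied to $e'=e\circ\operatorname{tr}$ proves the lemma, with $2\varepsilon$ in place of $\varepsilon$.

At infinity, $\|\operatorname{tr}\omega\|_\sigma$ is at most $\sqrt q$ times the Hodge norm of $\omega$. The Hodge norm of a frame of $\mathcal E$ grows at most like a power of the logarithm of the distance to the boundary [CKS]. So we may take $b_v=C\log(2+\log^+|t|_v)$, where $|t|_v$ is computed in an affine open set avoiding the boundary. The sum of these terms is at most $\varepsilon h(t)+C$.

Let $v$ be finite. Then $\|\operatorname{tr}\omega\|_\sigma\le\max|\omega|_{\Gamma'}$, where $\Gamma'$ runs over the extensions to $K(Y_t)$ of the valuations $\Gamma$. Here the norm on $n$-forms is obtained from $|\cdot|_\Gamma$ by extension of scalars.

The sheaf $\omega_{\bar Y/\bar T}$ is that of relative logarithmic $n$-forms. So on each member of a finite affine cover of $\bar Y$, the elements of a frame of $\mathcal E$ are combinations, with regular coefficients, of forms $d\log y_1\wedge\dots\wedge d\log y_n$. The $y_i$ are rational functions, which restrict to nonzero functions on the general fibre.

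The valuation $\Gamma'$ is a point of the projective variety $\bar Y$ with values in a valued field. It therefore lies in one of these affine sets with coordinates bounded by $C_v$, where $C_v$ is independent of the point and equals $1$ for almost all $v$ ([BG, §2.2]). It now suffices to show that
$$|d\log y_1\wedge\dots\wedge d\log y_n|_{\Gamma'}\le|q|_v^{-2n}.$$

Let $\partial$ be one of the derivations dual to étale coordinates on $\mathcal X$ at $\Gamma$. As the fibre is reduced, $|\partial a|\le|a|$ on $K(X)$, and hence on its completion at $\Gamma$. We may assume that $K$ contains the $q$-th roots of unity. After trivializing $L$, the completion at $\Gamma'$ is the cyclic extension generated by $z$, of degree $q'$ dividing $q$. Write $y=\sum_{j<q'}a_jz^j$. Averaging over the Galois group gives $|a_jz^j|\le|y|/|q|$. Since $\partial z/z=\partial\sigma/(q\sigma)$, we get $|\partial y|\le|y|/|q|^2$, as required. ∎

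**2.7.** We can now prove (1) for the family. Let $\varepsilon$ be small. Choose $k$ so that $\sum\eta_v\le\varepsilon B+C$ in Lemma 3. Apply Lemma 5 to the embedding in Lemma 3(iii), with $l$ large in terms of $k$, $\varepsilon$ and $m_0$, and put $m=kl$. We obtain a basis $s_1,\dots,s_P$ of $H^0(mL)$.

Let $\lambda_j=-h(s_j)/m$, now computed with the sup norms of $\chi$, and order the basis so that $\lambda_1\ge\dots\ge\lambda_P$. Since $\chi\ge\varphi$, the invariants $\hat h,\zeta$ of $\chi$ are at least those of $\varphi$. So
$$\frac1P\sum\lambda_j\ge\hat h-\varepsilon^2B-C,\qquad\frac1P\sum\max(\zeta-\lambda_j,0)\le\varepsilon^2B+C .$$
For $j_0=P-\lfloor\varepsilon P\rfloor$ it follows that $\lambda_{j_0}\ge\zeta-\varepsilon B-C$.

The flag of the Theorem is $W_j=\langle s_1,\dots,s_j\rangle$. Rescale the $s_j$ for the metric $\log\max|x_i|$, and let $s_j'$ be a general integral combination of $s_1,\dots,s_j$. General means that, on a log resolution of the $\mathfrak b_j$, the moving parts of the divisors $\operatorname{div}s'_j$ form a simple normal crossing divisor together with the fixed and exceptional divisors.

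By Noetherian induction on the variety of pairs (point of $S$, basis), the coefficients can be taken in a fixed finite set. Hence $-h(s_j')/m\ge\lambda_j-C$. Put
$$D=\frac1{mP}\sum\operatorname{div}s_j',\qquad D'=\frac1m\operatorname{div}s'_{j_0}.$$
By Bertini's theorem for multiplier ideals [L, §9.2], $\mathcal J(\gamma D)=\mathcal J(\mathfrak a^\gamma)$, and $\mathcal J(tD')=\mathcal J(\mathfrak b_{j_0}^{t/m})$ for $t<m$.

The space $W_{j_0}$ has codimension at most $\varepsilon P\le c\varepsilon m^n$, and $mL$ separates $\lfloor m/b\rfloor$-jets. At any point, $W_{j_0}$ therefore contains a section of multiplicity at most $c\varepsilon^{1/n}m$, with $c$ independent of $k$. By Skoda's criterion [L, 9.5.13], $\mathcal J(D'/\kappa)=\mathcal O_X$ for $\kappa=2c\varepsilon^{1/n}$.

Fix a rational number $\gamma'\ge0$ with $(1-\kappa)\gamma-\varepsilon\le\gamma'\le(1-\kappa)\gamma$. A suitable monomial $\sigma\in H^0(qL)$ in the $s_j'$, with $q$ fixed, has
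$$\tfrac1q\operatorname{div}\sigma=\gamma'D+(1-\gamma')D'.$$
Hölder's inequality, with exponents $1/(1-\kappa)$ and $1/\kappa$, shows that $\mathcal J(\gamma D)\subset\mathcal J(\frac1q\operatorname{div}\sigma)$. So if $e\notin\langle Z_\gamma\rangle$, the restriction of $e$ to $E_\sigma$ is nonzero.

Put $\tau_v=-\frac1q\log\sup|\sigma|_{q\chi}$. Then $\|u\|_\chi\le e^{-\tau_v}\|u\|_\sigma$ on $E_\sigma$, and
$$\sum_v\tau_v\ge\gamma'\hat h+(1-\gamma')\zeta-\varepsilon B-C .$$
In particular $\sum\tau_v\ge-cB-C$. Together with Lemma 1(i) and Lemma 3(ii), this gives $h(s,\sigma)\le c'B$, where $c'$ may depend on all our choices.

Apply Lemma 6 with $\varepsilon/c'$, and then Lemma 3(i). We find
$$h_\varphi(e)\ge\sum_v\log\|e|_{E_\sigma}\|_{\sigma,v}+\sum_v\tau_v-\sum_v\eta_v-\ C\ \ge\ \gamma'\hat h+(1-\gamma')\zeta-3\varepsilon B-C .$$
Finally, $0\le\hat h-\zeta\le cB$ and $\gamma-\gamma'\le\kappa+\varepsilon$. As $\varepsilon$ is arbitrary, this proves (1) with $B$ in place of $H$.

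**2.8.** It remains to choose the family so that $B\le cH$. We return to the original metric $\varphi$.

By Kodaira vanishing, $h^0(K_X+jL)$ is a polynomial of degree $n$ in $j\ge1$. So for some $j\le2n+1$, both $K_X+jL$ and $K_X+(j+1)L$ have sections. The divisors $D_1,D_2$ of such sections have degree bounded in terms of $N$ and $d$, and $L=\mathcal O(D_2-D_1)$.

Let $S$ parametrize the triples $(X,D_1,D_2)$ of bounded degrees with $X$ smooth and $D_2-D_1$ ample. We take for $S$ a finite disjoint union of locally closed subsets of products of Chow varieties. For $h(s)$ we take $1$ plus the sum of the three heights. Choose $s$ representing $(X,L)$, with $h(s)$ within $1$ of the infimum.

Apply the result of 2.7 to $j\bar L$, with $\gamma=0$. Every nonzero linear form on $H^0(K_X+jL)$, over any extension of $K$, has height at least $-\varepsilon B-C$. Siegel's lemma, applied to the dual of this space and then to the space itself, gives a nonzero section $u$ with $h(u)\le\varepsilon B+C$. By Lemma 1(ii),
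$$\bar A'^n\cdot\operatorname{div}u=(\bar K_g+j\bar L)\cdot\bar A'^n+A^n\sum_v\int\log|u|_{g+j\varphi}\,d\mu\le cH+A^n\,h(u).$$

Here $\pi$, Lemma 1(ii) and the comparison of $\bar A'$ with $\bar A$ are taken for the family of the $X\subset\mathbb P^N$ alone. Their errors are thus $O(1+\bar A^{n+1})$. So $\operatorname{div}u$ has height at most $cH+c\varepsilon B+C$, and the same holds with $j+1$ in place of $j$.

The two divisors give another triple representing $(X,L)$. By minimality,
$$h(s)\le cH+c\varepsilon\,(h(s)+H)+C,$$
where $c$ does not depend on $\varepsilon$. For $\varepsilon$ small enough this gives $B\le cH$, and the Theorem is proved. ∎

## 3. Proof of the corollaries.

**3.1.** For any flag of level $m\ge m_0$ and any $G$, Lemma 4(a) gives
$$\operatorname{ord}_G\mathfrak a\le(1+c/m_0)\,S_L(G)\le(1+c/m_0)\,a(G)/\delta(X,L).$$
The constant $c$ is uniform, since the pairs $(X,L)$ form a bounded family. So $Z_\gamma$ is empty as soon as $(1+c/m_0)\gamma<\delta(X,L)$.

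Take $m_0$ large, and apply the Theorem to the finitely many multiples $\gamma$ of $\varepsilon$ in $[0,1]$. One of them satisfies this condition and lies within $2\varepsilon$ of $\min(1,\delta(X,L))$. Since $0\le\hat h-\zeta\le cH$, the first assertion of Corollary 1 follows.

Now let $K_X+L$ be globally generated and $\delta(X,L)<\gamma\le1$. Choose $G$ with $a(G)<\gamma S_L(G)$. Let $s_j$ be a basis of $H^0(mL)$, consisting of integral sections and adapted to $\operatorname{ord}_G$. For $T\ge1$, replace the metric at infinity by
$$\varphi_T=\max\Big(\varphi,\ \frac1m\log\max_je^{T\operatorname{ord}_Gs_j}|s_j|\Big).$$
The resulting bundle is nef, with $H=O(T)$. The section $s_j$ has sup norm at most $e^{-T\operatorname{ord}_Gs_j}$, and the mean of $\operatorname{ord}_G(s_j)/m$ tends to $S_L(G)$ by [BJ]. So for a large fixed $m$, Lemma 4(b) gives $\gamma\hat h\ge a'T$ with $a'>a(G)$.

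Let $x'$ be a general algebraic point of $G$ on a smooth birational model, with image $x\in X$, and let $z$ be a local equation of $G$. Near $x'$, on the region $|z|\le e^{-T}$, we have $\varphi_T\le\varphi+O(1)$. The Jacobian vanishes to order $a(G)-1$ along $G$. The mean value inequality on this region therefore gives
$$|u(x)|\le Ce^{a(G)T}\|u\|_{\varphi_T}\qquad\text{for all }u\in H^0(K_X+L).$$
A fixed multiple of evaluation at $x$ is thus a nonzero $e\in\Lambda$ with $\log\|e\|\le a(G)T+O(1)$. For small $\varepsilon$ and large $T$ this contradicts (1). ∎

**3.2.** Suppose that $\bar L-\eta\bar A$ is pseudo-effective. Intersecting it with products of nef bundles gives
$$\bar L^{n+1}\ge\eta^n\,\bar L\cdot\bar A^n\ge\eta^{n+1}\bar A^{n+1}.$$
Since $L^n\le d^n$, it follows that $H\le1+c\,\hat h$, with $c=c(N,d,\eta)$.

An effective $\mathbb Q$-divisor numerically equivalent to $L$ has multiplicity at most $L\cdot A^{n-1}\le d$ at every point. Its log canonical threshold is thus at least $1/d$, and so $\delta(X,L)\ge1/d$ by [BJ]. Corollary 2 now follows from Corollary 1, applied with $\varepsilon/(cd)$, since $\zeta\ge0$. ∎
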